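\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\title{Uniqueness of the electrogravity duals of Schwarzschild spacetime without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In static spherical symmetry the electrogravity duals of the Schwarzschild solution are the global monopole and the massless scalar field. We classify the solutions of the dual equation, with both sources present, assuming neither spatial symmetry nor an asymptotic form of the metric. A black hole whose Killing horizon has a compact cross-section and is threaded by complete strings of non-negative density must be static, non-extremal and free of scalar hair. It is the monopole black hole with an arbitrary sphere of curvature at least one, or a critical limit of it. In particular, the Kerr black hole has no regular dual of this kind with positive string density. We also classify the duals with NUT charge, and the static monopole--scalar duals outside an umbilic equipotential surface.
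\end{abstract}

A global monopole is the point defect left behind when a global $SO(3)$ symmetry is broken \cite{kibble}. Barriola and Vilenkin \cite{bv} found that far from the core its field is the Schwarzschild field with a deficit of solid angle. The stresses there are those of a cloud of radial strings, the string dust of Letelier and Stachel \cite{dust}.

The same metric arises from electrogravity duality, which interchanges the Ricci and Einstein tensors in an effective form of the vacuum equation \cite{dadhich}. Dadhich and Banerjee \cite{db} obtained two dual equations in static spherical symmetry. The first, $R^0_0=R^1_1=0$, gives the monopole. The second, $R^0_0=R^2_2=0$, gives the scalar field solution of \cite{jnw}. The two can be superposed \cite{bbcs,db}, and in each case the timelike convergence density $\rho_t$ vanishes.

Further solutions of the monopole type are known. There is a dual of NUT space \cite{nut}. Dadhich and Patel \cite{dp} found rotating duals, although in their two families that contain the Kerr metric the density diverges on the axis or the equator. Following work on black holes with many thin strings \cite{thorny}, Boos and Frolov \cite{bf} showed that the round sphere may be replaced by a distorted one. Kozaki et al.\ \cite{kozaki} have extended this deformation to other spacetimes, including Taub--NUT. All these constructions start from an ansatz, so they do not tell us whether other dual black holes exist.

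The available uniqueness theorems do not settle this. Israel's theorem \cite{israel}, its extension to static matter with $\rho_t=0$ \cite{amo}, and the photon sphere theorems for scalar fields \cite{yaz} all assume asymptotic flatness, which a monopole violates. Reiris \cite{reiris} dispenses with asymptotic conditions, but treats static vacuum. Pan and Wang \cite{pw} have recently excluded rotation and extremality for monopoles of the scalar triplet. Their source differs from string dust, and they assume axisymmetry, circularity and conical asymptotics.

Here we prove that the known families are exhaustive. For black holes we assume a single Killing vector, the one that generates the horizon. Staticity, non-extremality, the absence of scalar hair and the behaviour at infinity all follow.

We first write the dual equation without reference to symmetry. All fields are smooth and the signature is $(-+++)$. Let $\Pi$ be a field of timelike 2-planes and $h_{ab}$ the projector orthogonal to it. The equation is
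\be\label{dual}
R_{ab}=\lambda h_{ab}+2\phi_{,a}\phi_{,b},\qquad \Box\phi=0,\qquad \lambda\ge0 .
\ee
In static spherical symmetry, constant $\phi$ gives the first dual equation and $\lambda=0$ gives the second. The string density is $\lambda/8\pi$. As usual for string dust, $\Pi$ is required to be tangent to a foliation by extremal surfaces, the worldsheets. The Bianchi identity reads
\be\label{bianchi}
\nabla^a[\lambda(g_{ab}-h_{ab})]=0,
\ee
and it makes extremality automatic wherever $\lambda>0$.

Let $\xi$ be a Killing vector that preserves $\phi$ and $\Pi$, and put $V=-\xi\cdot\xi$. Let $\cB$ be a hypersurface fibred by nontrivial orbits of $\xi$ over a closed, connected, oriented surface $\Sigma$. We consider two kinds of inner boundary.

(H) $\cB$ is a Killing horizon of $\xi$, and $\xi\in\Pi$ on $\cB$. The second condition is automatic where $\lambda>0$, because $R_{ab}\xi^a\xi^b=0$ on a Killing horizon. The surface gravity $\kappa$ is constant, as checked below, and we choose the sign of $\xi$ so that $\kappa\ge0$.

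(E) The spacetime is static with respect to $\xi$, with $V>0$. The hypersurface $\cB$ is the history of a totally umbilic surface $\Sigma$ in a static slice. Both $V$ and $\phi$ are constant on $\Sigma$, and $\Pi$ is the normal plane of $\Sigma$. Any sphere of symmetry in the static regions of the solutions of \cite{db} is an example.

From each point of $\cB$ follow the null geodesic of the worldsheet whose tangent $k$ satisfies $k\cdot\xi=1$. In case (E) there is one on each side, and we choose a side. Let $r$ be the affine parameter, with $r=0$ on $\cB$. We call the strings \emph{complete} if these curves exist for all $r\ge0$. The \emph{exterior} is then $[0,\infty)\times\cB$ with the pulled-back fields.

Put $\theta=k_adx^a$. The restriction of $d\theta$ to $\cB$ descends to $\Sigma$, and $N=\int_\Sigma d\theta$ is the NUT charge up to normalization. It vanishes if $\cB$ has a cross-section. Finally, let $h_0$ be the metric that $h$ induces on $\Sigma$, with Gauss curvature $K_0$, area form $dA_0$ and area $|\Sigma|$.

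\textbf{Theorem 1.} \emph{Assume (\ref{dual}) and (H), that the strings are complete, and that $\xi$ is not null throughout the exterior. If $N\neq0$, assume also that the exterior contains no second Killing horizon of $\xi$. Then $\kappa>0$, $\phi$ is constant, and the exterior is}
\be\label{main}
ds^2=-V\theta^2+2\theta\,dr+Q\,h_0,\qquad V=\frac{2\kappa r(1+\alpha r)}{Q},\qquad Q=(1+\alpha r)^2+\nu^2r^2,
\ee
\be\label{main2}
d\theta=2\nu\,dA_0,\qquad \lambda=\frac{K_0-2\kappa\alpha}{Q},
\ee
\emph{with constants $\alpha\ge0$ and $\nu=N/(2|\Sigma|)$. The metric $h_0$ is restricted only by $K_0\ge2\kappa\alpha$.}

For $N=0$ the exterior is therefore static. If $\alpha>0$, rescale $\xi$ so that $2\kappa=\alpha=1/(2m)$, and put $\bar r=r+2m$ and $\sigma=h_0/(4m^2)$. Then
\be\label{static}
ds^2=-A\,dt^2+A^{-1}d\bar r^2+\bar r^2\sigma,\qquad A=1-\frac{2m}{\bar r},\qquad \lambda=\frac{K_\sigma-1}{\bar r^2}.
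\ee
Here $K_\sigma\ge1$, so $\Sigma$ is a sphere. This is the family of \cite{bf}, and a round $\sigma$ gives the Barriola--Vilenkin metric. If $\alpha=0$, the exterior is locally the product of two-dimensional Rindler space with a surface of curvature $\lambda$.

\textbf{Theorem 2.} \emph{Assume (\ref{dual}) and (E), and that the strings are complete. After rescaling $\xi$, the exterior is}
\be\label{jnw}
ds^2=-A^ndt^2+A^{-n}d\bar r^2+\bar r^2A^{1-n}\sigma,\qquad
\phi=\phi_0\pm\tfrac12\sqrt{1-n^2}\,\ln A,
\ee
\emph{where $m\ge0$, $|n|\le1$ and $\lambda h=(K_\sigma-1)\sigma$, or else it is one of the critical solutions}
\be\label{crit}
ds^2=-x^ndt^2+x^{-n}dx^2+x^{1-n}\sigma,\qquad \phi=\phi_0\pm\tfrac12\sqrt{1-n^2}\,\ln x,
\ee
\be\label{cyl}
ds^2=-dt^2+dr^2+\sigma,\qquad \phi=\phi_0,
\ee
\emph{for both of which $\lambda h=K_\sigma\sigma$. In each case $\sigma$ is a fixed metric on $\Sigma$.}

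The two theorems are proved together. The central quantity is the solid angle left over by the strings,
\be\label{c}
c=\int_\Sigma(K_0-\lambda)\,dA_0 .
\ee
The field equations bound $c$ from below at the inner boundary and from above at infinity. The two bounds coincide, and this forces the stated solutions. The scheme is that of Israel and Robinson \cite{israel}. The additional work lies in showing that $\xi$ stays timelike, and in deriving the behaviour at infinity from the conservation of the strings. Below, $C$ denotes constants that may change from line to line.

(i) We start with adapted coordinates. Since $\xi$ preserves the foliation, its transverse components in a foliation chart are constant along the leaves. Hence $\xi$ is tangent to every worldsheet that meets $\cB$, and is a Killing vector of its induced metric. So $k\cdot\xi=1$ for all $r$. Locally $k$ is a smooth vector field that commutes with $\xi$ and is transverse to $\cB$. The map from the exterior to spacetime is therefore a local diffeomorphism.

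Let $\theta,\zeta$ be the one-forms dual to $\xi,k$ that vanish on $\Pi^\perp$. The metric is $-V\theta^2+2\theta\zeta+h$. The leaves are extremal exactly when $i_ki_\xi\,d(\theta\wedge\zeta)=0$. Invariance under $\xi$ gives $i_\xi d(\theta\wedge\zeta)=-d\zeta$. Thus $i_kd\zeta=0$, and $\zeta$ is invariant under $k$. On $\cB$ we have $\zeta=dr$, because $\xi$ and $\Pi^\perp$ span $T\cB$. Consequently
\be\label{metric}
ds^2=-V\theta^2+2\theta\,dr+h,\qquad \theta=dv+\cA,\qquad \xi=\partial_v,\quad k=\partial_r .
\ee
Here $V$, $h$ and $\cA$ are an $r$-dependent function, metric and local connection form on $\Sigma$. We write $\Sigma_r$ for a level surface of $r$ in the orbit space, $D$ for the derivative along it, and a prime for $\partial_r$.

The component of (\ref{bianchi}) along $k$ gives
\be\label{cons}
(\lambda\,dA_h)'=0 .
\ee
Also $R_{ab}\xi^b=0$, which contains the equation of state $\rho_t=0$. The twist form $*(\xi\wedge d\xi)$ is then closed. If it is written as $d\omega$, the potential $\cE=V+i\omega$ obeys Ernst's equation $V\Box\cE=\nabla^a\cE\nabla_a\cE$ \cite{exact}.

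(ii) Next we prove that $V>0$ for $r>0$. In case (E) this is given, and $\omega=0$, so we consider (H). In this step norms are taken with $h$. Write $d\theta=dr\wedge\cA'+f\,dA_h$. The one-form of $\xi$ is $dr-V\theta$, so
\[
\xi\wedge d\xi=\theta\wedge dr\wedge(V^2\cA'-DV)-Vf\,\xi\wedge dA_h .
\]
The twist vanishes on $\cB$, and hence has a global potential with $\omega=0$ there. With a choice of the sign of $\omega$,
\be\label{twist}
\omega'=Vf,\qquad D\omega=\pm *_h(DV-V^2\cA').
\ee
Differentiating the second equation at $r=0$ gives $DV'=0$. Thus $\kappa=V'(0)/2$ is constant.

Equation (\ref{twist}) also shows that on each $\Sigma_r$
\[
PV=0,\qquad\text{where}\quad P\psi=\mathrm{div}_h(D\psi-\psi\,V\cA').
\]
We use a standard argument for operators of this form. Kato's inequality gives $P|V|\ge0$ as a distribution. Since $P|V|$ is a divergence on a closed surface, it must vanish. So $|V|$ is a smooth non-negative solution, and the strong maximum principle applies. \emph{On each $\Sigma_r$, either $V$ has no zero or it vanishes identically.}

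Put $S(r)=\int V\,dA_h$ and $p(r)=\int V'\,dA_h$. For invariant functions,
\[
\Box\psi=\frac{(\sqrt h\,V\psi')'}{\sqrt h}+\Delta_h\psi .
\]
On a level where $V\ne0$, the real part of Ernst's equation is $\Box\ln|V|=-V^{-2}\nabla^a\omega\nabla_a\omega$. It integrates to
\be\label{p}
p'=-\int\Big(Vf^2+\frac{|D\omega|^2}{V^2}\Big)dA_h .
\ee
By (\ref{twist}) and Stokes' theorem,
\[
\int\frac{|D\omega|^2}{V^2}\,dA_h=\pm\int D\omega\wedge\big(\cA'+D(1/V)\big)=\pm\int D\omega\wedge\cA' .
\]
The Cauchy--Schwarz inequality bounds this by $\int V^2|\cA'|^2dA_h$. Since $V$ has one sign on each level, we obtain
\be\label{gron}
|p'|\le C|S|,\qquad |S'-p|\le C|S|
\ee
on bounded intervals of $r$. These inequalities extend to the levels where $V=0$, by continuity or because $V$ vanishes on a neighbourhood. Now $S(0)=0$ and $p(0)=2\kappa|\Sigma|$. If $\kappa=0$, Gronwall's lemma gives $V\equiv0$, which is excluded. So $\kappa>0$, and $V>0$ for small $r>0$.

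Suppose $V$ has a first zero at $r=r_1>0$. It then vanishes on all of $\Sigma_{r_1}$, which is a second Killing horizon. For $N\neq0$ this is excluded by hypothesis, so let $N=0$. By (\ref{twist}), $\omega$ has a constant value $\omega_1$ on $\Sigma_{r_1}$. The imaginary part of Ernst's equation is $\nabla^a(V^{-2}\nabla_a\omega)=0$. Multiplying by $\omega$ and integrating gives
\[
\int_0^{r_1}\!dr\int\frac{V\omega'^2+|D\omega|^2}{V^2}\,dA_h=\Big[\int\omega f\,dA_h\Big]_0^{r_1}=\omega_1N=0 .
\]
We have used that $\int f\,dA_h=N$ for every $r$, since $\cA'$ is a global one-form. Hence $\omega=f=0$ for $0<r<r_1$, and (\ref{p}) gives $p(r_1)=2\kappa|\Sigma|>0$. But $V'\le0$ on $\Sigma_{r_1}$. This contradiction proves that $V>0$ for all $r>0$.

(iii) We can now pass to the orbit space $(0,\infty)\times\Sigma$, with the metric
\[
\gamma=dr^2+q,\qquad q=Vh .
\]
The strings are its radial geodesics, as for any stationary string \cite{fszh}. From here on, norms, $\nabla$ and $\Delta$ refer to $\gamma$. Let $X=\mathbb H^2\times\mathbb R$ carry the metric
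\[
G=\frac{dV^2+d\omega^2}{4V^2}+d\phi^2 .
\]
It is complete and simply connected, with non-positive curvature. By the standard Killing reduction \cite{exact}, the field equations say that $\Phi=(V,\omega,\phi)$ is a harmonic map into $X$, and that
\be\label{ric}
\mathrm{Ric}_\gamma=2\Phi^*G+\mu q,\qquad \mu=\lambda/V\ge0 .
\ee

Write $dA_q=a^2dA_0$. The surface $\Sigma_r$ has area $S(r)=\int a^2dA_0$ and mean curvature $H=2a'/a$. Let $\Xi$ be its trace-free second fundamental form and $K$ its Gauss curvature. The Raychaudhuri and Gauss equations give
\be\label{ray}
a''=-\big(\tfrac12|\Xi|^2+|\Phi'|^2\big)a,
\ee
\be\label{gauss}
H'+H^2=2\big(K-\mu-|D\Phi|^2\big).
\ee
Integrate (\ref{gauss}) over $\Sigma_r$. The Gauss--Bonnet theorem and the conservation law (\ref{cons}) yield
\be\label{area}
S''=2c-2\int|D\Phi|^2dA_q .
\ee
By (\ref{ray}), $a$ is concave. It is also positive for all $r>0$. Hence $0\le H\le2/r$, and $a/r$ decreases to a limit $a_\infty\ge0$ on each string. Put
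\[
c_\infty=\lim_{r\to\infty}\frac{S}{r^2}=\int a_\infty^2\,dA_0 .
\]

Let $w=|d\Phi|^{1/2}$. Bochner's formula for harmonic maps into a space of non-positive curvature \cite{es} gives
\[
\tfrac12\Delta w^4\ge|\nabla d\Phi|^2+\langle\mathrm{Ric}_\gamma,\Phi^*G\rangle\ge|\nabla d\Phi|^2+2|\Phi^*G|^2 .
\]
Each component of $\nabla d\Phi$ is symmetric and trace-free, so $|\nabla d\Phi|^2\ge\frac32|\nabla w^2|^2$. Therefore, wherever $w>0$,
\be\label{boch}
\Delta w\ge w^{-3}|\Phi^*G|^2\ge\tfrac13w^5 .
\ee

On $R<r<3R$ take $\psi=(r-R)^{-1/2}+(3R-r)^{-1/2}$. The bounds on $H$ give $\Delta\psi\le3\psi^5$. At a positive maximum of $w-2\psi$ we would have
\[
0\ge\Delta(w-2\psi)\ge\big(\tfrac{32}{3}-6\big)\psi^5>0 .
\]
So $w\le2\psi$. Evaluating at $r=2R$, we find
\be\label{decay}
w\le Cr^{-1/2},\qquad |d\Phi|\le C/r .
\ee
This is the analogue of Anderson's vacuum estimate \cite{anderson}.

(iv) To control the angular variation we need the following fact. \emph{For large $R$, any two points of $\Sigma_R$ are joined by a path of length at most $CR$ within $3R/4\le r\le5R/4$.} The proof is Liu's ball covering argument \cite{liu}, which is short in our setting.

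Cover $\Sigma$ by $j_0$ open sets $U_j$ of diameter at most $1$ in $\Sigma_2$, and put $W_j=[2,\infty)\times U_j$. Two points of $W_j$ at radii $r$ and $\tilde r$ are at distance at most $r+\tilde r-3$. A path between them that reaches $\Sigma_1$ has length at least $r+\tilde r-2$. They are therefore joined by a minimizing geodesic in $r>1$, where $\mathrm{Ric}_\gamma\ge0$.

Choose a maximal family of disjoint balls $B(p_i,R/8)$ with centres on $\Sigma_R$. Let $Y$ be the union of any subfamily. For some $j$ the volumes satisfy $|Y\cap W_j|\ge|Y|/j_0$. Suppose a ball $B(p_i,R/8)$ of the subfamily meets $W_j$ at a point $o$. All of $Y\cap W_j$ is reached from $o$ by such geodesics, of length at most $3R$. The Bishop--Gromov comparison gives
\[
8\,|B(p_i,R/8)|\ge|B(p_i,R/4)|\ge|B(o,R/8)|\ge24^{-3}|Y|/j_0 .
\]
So at most $8\cdot24^3j_0$ balls of the subfamily meet $W_j$. Discard them and repeat. Each round uses a new index $j$, so the whole family has at most $8\cdot24^3j_0^2$ balls. The balls $B(p_i,R/4)$ cover the connected surface $\Sigma_R$, and the fact follows. In particular, $\delta_R=\mathrm{diam}\,\Phi(\Sigma_R)$ is bounded, by (\ref{decay}).

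(v) We now show that $c=c_\infty$. Suppose first that $c_\infty=0$. By (\ref{decay}), the integral in (\ref{area}) is at most $CS/r^2$ and tends to zero. Thus $S/r^2\to c$, and so $c=0$. Then $S$ is concave, and $S\le C(1+r)$.

Suppose next that $c_\infty>0$. Let $\psi>0$ be harmonic on $1\le r<T\le\infty$ and tend to zero uniformly as $r\to T$. Let $J_\psi=-\int\psi'\,dA_q$ be its flux. We claim that
\be\label{cap}
c_\infty R\,\min_{\Sigma_R}\psi\le J_\psi\qquad(1\le R<T).
\ee
Call the minimum $t$, and put $g=\min\{(\psi-\epsilon)_+,\,t-\epsilon\}$ for small $\epsilon>0$. Integration by parts gives
\[
\int_{r\ge R}|\nabla g|^2=\int_{r\ge R}\nabla g\cdot\nabla\psi=(t-\epsilon)J_\psi .
\]
Along each string $g$ falls from $t-\epsilon$ to $0$, and $a\ge a_\infty r$. The Cauchy--Schwarz inequality gives $\int_R^T a^2g'^2dr\ge(t-\epsilon)^2a_\infty^2R$. Integrating over $\Sigma$ and letting $\epsilon\to0$ proves (\ref{cap}).

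Apply this to the harmonic function $\psi_T$ that equals $1$ on $\Sigma_1$ and $0$ on $\Sigma_T$. Its flux is its Dirichlet energy, which decreases with $T$. We also use the Cheng--Yau estimate \cite{cy}: a positive harmonic function on a relatively compact ball of radius $L$ with $\mathrm{Ric}\ge0$ satisfies $|\nabla\ln\psi|\le C/L$ at the centre. Integrating it along the paths of (iv) and using (\ref{cap}), we get
\[
\max_{\Sigma_R}\psi_T\le C\min_{\Sigma_R}\psi_T\le C/R\qquad(R\text{ large},\ T>2R).
\]
By (\ref{boch}) and the maximum principle,
\[
w\le\psi_T\max_{\Sigma_1}w+\max_{\Sigma_T}w\qquad(1\le r\le T).
\]
Letting $T\to\infty$ and using (\ref{decay}) gives $w\le C/r$, that is, $|d\Phi|\le C/r^2$. Hence $\delta_R\to0$, and $\Phi$ converges uniformly to a point as $r\to\infty$. Moreover $S''\to2c$ by (\ref{area}), so again $c=c_\infty$.

(vi) The image of $\Phi$ lies on a geodesic of $X$. To prove this, call an end \emph{parabolic} if $\int dr/S$ diverges there. The horizon is such an end, because $S\sim2\kappa|\Sigma|r$. So is infinity when $c=0$.

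A parabolic end may be ignored in the maximum principle for a subharmonic function $\psi$ that is bounded above. Indeed, there are cutoffs $\chi(r)$ at that end with $\int S\chi'^2dr\to0$. Let $g=(\psi-t)_+$, where $t$ bounds $\psi$ on the remaining boundary. Then
\[
\int\chi^2|\nabla g|^2\le4(\sup g)^2\int S\chi'^2dr\to0 ,
\]
so $g$ is constant. In particular, if both ends are parabolic then $\psi$ is constant.

Choose a complete geodesic $\Gamma_R$ through a point of $\Phi(\Sigma_R)$ as follows. In case (E) it also passes through the boundary value of $\Phi$. In case (H) it has the form
\be\label{geo}
\mathrm{Im}(1/\cE)=\tau,\qquad \phi=\text{const}.
\ee
The squared distance to a geodesic of $X$ is smooth and convex, so $d^2(\Phi,\Gamma_R)$ is subharmonic. In case (E) it vanishes at $r=0$. In case (H) it is bounded near $r=0$. To see this, note that $\phi$ is smooth there and that $\omega=O(r^2)$ by (\ref{twist}). The $\mathbb H^2$ part $d_{\mathbb H}$ of the distance therefore obeys
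\[
\sinh2d_{\mathbb H}=\frac{|\omega+\tau(V^2+\omega^2)|}{V}=O(r).
\]
In both cases it follows that $d(\Phi,\Gamma_R)\le\delta_R$ for $r\le R$. The geodesics $\Gamma_R$ thus meet a fixed compact set. A subsequence converges to a geodesic $\Gamma$ of the same type, with $d(\Phi,\Gamma)\le\limsup\delta_R$.

If $c>0$, this distance is zero. If $c=0$, it is bounded and infinity is parabolic. In case (E) it must then vanish, as it does at $r=0$. In case (H) both $\phi$ and $d_{\mathbb H}^2$ are constant, and the latter is zero by its limit at the horizon. So in all cases $\Phi$ lies on a geodesic. In case (H) this already shows that $\phi$ is constant.

Let $u$ be arc length along the geodesic, regarded as a function on the orbit space. Then
\[
\Delta u=0,\qquad \Phi^*G=du^2,\qquad w^2=|\nabla u| .
\]
In case (H) we take $u$ so that
\be\label{z}
\frac1\cE=e^{-2u}+i\tau,\qquad e^{2u}=V+\frac{\omega^2}{V}=2\kappa r+V_2r^2+O(r^3),
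\ee
where $V_2=\frac12V''|_{r=0}$. The function $e^{2u}$ is smooth up to $r=0$.

In case (E), the Codazzi equation and umbilicity show that $H$ has a constant value $H_0$ on $\Sigma_0$, since $\mathrm{Ric}_\gamma$ has no mixed components there. The Gauss equation then gives
\be\label{g0}
c=\int_{\Sigma_0}\big(\tfrac14H_0^2-u'^2\big)dA_q .
\ee
If $u$ is constant, (\ref{area}) and (\ref{g0}) give $S=S(0)(1+H_0r/2)^2$. Concavity gives $a\le a(0)(1+H_0r/2)$, so equality must hold, and $\Xi=0$ by (\ref{ray}). With (\ref{gauss}), this is (\ref{jnw}) with $m=0$ if $H_0>0$, and (\ref{cyl}) if $H_0=0$. From now on $u$ is not constant.

If $c>0$, then $u$ tends to a finite limit $u_\infty$. In case (E) we orient the geodesic so that $u_\infty$ exceeds the boundary value. If $c=0$, parabolicity forces $u$ to be unbounded above, after reversing the geodesic if necessary in case (E). The maximum principle and the bound on $\delta_R$ then give $u\to+\infty$ uniformly.

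Put $z=e^{2u}$, and let $z_0\ge0$ be its value at $r=0$. Set $\beta=e^{-2u_\infty}$ if $c>0$, and $\beta=0$ if $c=0$. For $r>0$ we have $z>z_0$ and $\beta z<1$. The flux $J=\int u'\,dA_q$ is constant and positive. In case (H) it equals $\kappa|\Sigma|$.

(vii) We come to the two bounds on $c$. They rest on a sharp gradient estimate of the kind used in \cite{colding,amo}. Define
\[
y=e^uw=\big(\tfrac12|\nabla z|\big)^{1/2},\qquad \mathcal L=\Delta-2\nabla u\cdot\nabla .
\]
Now $|\Phi^*G|^2=w^8$, so (\ref{boch}) improves to $\Delta w\ge w^5$. Hence
\[
\mathcal Lz=0,\qquad \mathcal Ly=e^u(\Delta w-w^5)\ge0\quad\text{where }y>0 .
\]
The function $y$ is continuous up to $r=0$. In case (H) this follows from (\ref{z}), which gives $y^2\to\kappa$. Define $y_0$ and $b>0$ by
\[
y_0=\max_{r=0}y=b(1-\beta z_0).
\]
For any $\epsilon>0$, the function $y-b(1-\beta z)-\epsilon z$ is non-positive at $r=0$. It is negative for large $r$, because $y/z=we^{-u}\to0$. The maximum principle, followed by $\epsilon\to0$, gives
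\be\label{grad}
y\le b(1-\beta z).
\ee

Let $x=z/[2b^2(1-\beta z)]$. Inequality (\ref{grad}) says that $|\nabla x|\le1$, so $x\le r+C$. If $c>0$, it follows that
\[
u_\infty-u\ge\tfrac12(1-\beta z)=\frac1{2(1+2b^2\beta x)}\ge\frac1{4b^2\beta r+C}.
\]
Apply (\ref{cap}) to $\psi=u_\infty-u$ and let $R\to\infty$. Since $c_\infty=c$, we obtain the upper bound
\be\label{upper}
c\le4b^2\beta J .
\ee
It also holds when $c=0$.

Suppose that (\ref{grad}) is not an identity. By the strong maximum principle it is then strict for all $r>0$. So for some $s>b\beta$, sufficiently close to $b\beta$,
\be\label{hopf}
y\le y_0-s(z-z_0)
\ee
holds on $\Sigma_1$, and the right side is positive for $0\le r\le1$. It also holds at $r=0$, and hence for $0\le r\le1$. We claim that this implies the lower bound
\be\label{lower}
c\ge4bsJ .
\ee

In case (H) we have $z_0=0$ and $y_0=b=\sqrt\kappa$. From (\ref{z}) and (\ref{hopf}),
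\[
\kappa+V_2r+O(r^2)=\tfrac12z'\le y^2\le\kappa-4\kappa bs\,r+O(r^2).
\]
Thus $V_2\le-4\kappa bs$. Next, $Du=O(r)$ in the metric $h$, so (\ref{area}) gives $S''(0)=2c$. Differentiating $S=\int V\,dA_h$ directly gives
\[
S''(0)=2p'(0)-2\int V_2\,dA_0,
\]
and $p'(0)=0$ by (\ref{gron}). Therefore $c=-\int V_2\,dA_0\ge4bs\,\kappa|\Sigma|$, which is (\ref{lower}).

In case (E), let $u_*$ be the maximum of $u'\ge0$ on $\Sigma_0$, so that $y_0^2=z_0u_*$. On $\Sigma_0$ the equation $\Delta u=0$ reads $u''=-H_0u'$. At the maximum point, therefore,
\[
(y^2)'=z_0u_*(2u_*-H_0),
\]
while (\ref{hopf}) gives $(y^2)'\le-4y_0sz_0u_*$. Hence $H_0\ge2u_*+4y_0s$. Inserting this in (\ref{g0}), we find
\[
c\ge4s\,S(0)\,y_0(u_*+y_0s)\ge4s\,S(0)\,u_*(y_0+b\beta z_0)=4bs\,S(0)u_*\ge4bsJ .
\]
This proves (\ref{lower}) in both cases. Since $s>b\beta$, it contradicts (\ref{upper}). So (\ref{grad}) is an identity.

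(viii) It remains to read off the metric. We now have $|\nabla x|=1$, and $x$ has a constant value $x_0$ at $r=0$. This gives $x-x_0\le r$. Conversely, the descending gradient line of $x$ from any point reaches $r=0$ after a length $x-x_0$, so $r\le x-x_0$. Thus $x=r+x_0$. With $\alpha=2b^2\beta\ge0$,
\be\label{sol}
z=\frac{2b^2x}{1+\alpha x},\qquad u'=\frac1{2x(1+\alpha x)} .
\ee
Since $u$ is harmonic, $a^2$ is proportional to $x(1+\alpha x)$. This $a$ satisfies $a''=-u'^2a$, so (\ref{ray}) forces $\Xi=0$. Using (\ref{gauss}), we conclude that for a fixed metric $\hat\sigma$ on $\Sigma$
\be\label{q}
q=x(1+\alpha x)\,\hat\sigma,\qquad \lambda h=\mu q=(K_{\hat\sigma}-\alpha)\,\hat\sigma .
\ee

In case (H), $x=r$, $b^2=\kappa$ and $\hat\sigma=2\kappa h_0$. Put $\nu=-2\kappa\tau$. Equations (\ref{z}) and (\ref{sol}) give
\[
\cE=\frac{2\kappa r}{1+\alpha r-i\nu r}.
\]
Its real part is the $V$ of (\ref{main}), and $h=q/V=Qh_0$. Equation (\ref{twist}) gives $\cA'=0$ and $f=2\nu/Q$. Together with (\ref{q}), this is (\ref{main2}).

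In case (E) the geodesic lies in the flat plane $\omega=0$. Up to constants, $\frac12\ln V=nu$ and $\phi=\pm\sqrt{1-n^2}\,u$, with $|n|\le1$. If $\alpha>0$, put $2m=1/\alpha$, $\bar r=x+2m$ and $\sigma=\alpha\hat\sigma$ to obtain (\ref{jnw}). If $\alpha=0$, we obtain (\ref{crit}).

Conversely, (\ref{sol}) and (\ref{q}) solve (\ref{ric}) and the harmonic map equation for any $\hat\sigma$ with $K_{\hat\sigma}\ge\alpha$. So all the listed solutions occur, and both theorems are proved.

Theorem 1 shows that the Kerr black hole has no regular dual of the monopole type. Consider a solution of (\ref{dual}) with $\lambda>0$, complete strings and a Killing horizon with a compact cross-section. The generator of its horizon is timelike and hypersurface orthogonal throughout the exterior, however dilute the cloud may be. The rotating metrics of \cite{dp} therefore cannot be regular black holes in this sense. This agrees with the finding of \cite{bf} that test strings attached to a Kerr black hole extract its angular momentum.

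The only hair that survives is the distribution of strings over the horizon. Its total amount is limited, because $c=2\kappa\alpha|\Sigma|\ge0$. The deficit can thus exhaust the available solid angle but cannot exceed it, and the case of equality is $\alpha=0$.

Three of the hypotheses are seen to be necessary from explicit solutions. The metric (\ref{main}) also solves (\ref{dual}) for $\alpha<0$. With $\nu=0$ it ends in a singularity at $r=1/|\alpha|$, so completeness is needed. With $\nu\neq0$ it has a second horizon there, so the extra assumption for $N\ne0$ is needed. Finally, the Kerr exterior is foliated by extremal surfaces that do not contain the horizon generators \cite{bf}. Hence the condition $\xi\in\Pi$ in (H) cannot be dropped when $\lambda\equiv0$.

When $\lambda\equiv0$, the foliation is a geometric assumption with no matter behind it. For a pure scalar field, Theorem 2 therefore trades the asymptotic flatness assumed in \cite{yaz} for a different hypothesis. When $\lambda>0$, the foliation is supplied by the source itself. We also stress that the theorems concern the dual equation (\ref{dual}), which describes a monopole of the scalar triplet only outside its core.

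Two extensions are left open. With a Maxwell field the target space of $\Phi$ has an indefinite metric, so the Ricci tensor of $\gamma$ loses its sign. In higher dimensions the area law (\ref{area}) is no longer controlled by the Gauss--Bonnet theorem. It would be of interest to know whether the charged and the higher-dimensional duals are nevertheless unique.

\end{document}
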